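# The Minimax Rate in the Model-Agnostic Dynamic Bradley-Terry Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax sup-norm error for estimating time-varying Bradley-Terry ratings when the winning probabilities are smooth in time but need not follow the model. Our upper and lower bounds agree up to constants in the number of teams $N$, the number of games, the Hölder constant, the confidence level and the smallest winning probability $p$. The bound of Bong, Li, Shrotriya and Rinaldo (2020) contains a condition number $e^{1/p}$ and a design term that need not vanish. We remove the design term and show that the sharp condition number is $p^{-1}\min(N,p^{-1/2})$. The rate is attained by an estimator that knows neither the smoothness nor $p$, and that smooths individual teams and groups of teams at different bandwidths. It also covers random schedules in which most pairs never meet.

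## 1 Introduction and Prior Work

### 1.1 Pairwise Comparisons and the Bradley-Terry Model

Many rankings are built from contests between two competitors at a time. The model of Zermelo (1929) and Bradley and Terry (1952) gives each of $N$ teams a rating $\beta_i$, and lets $i$ beat $j$ with probability $\sigma(\beta_i-\beta_j)$, where $\sigma(x)=1/(1+e^{-x})$. When the true probabilities do not have this form, the natural target is their best Bradley-Terry approximation, called the *projection parameter*.

For a static and correctly specified model, sup-norm theory begins with Simons and Yao (1999). Chen et al. (2019) obtained the optimal rate on Erdős-Rényi graphs. General graphs are treated by Li et al. (2022), Chen (2023) and Han et al. (2026). Bong and Rinaldo (2022) give $\ell_2$ bounds when the range of the ratings is unbounded.

### 1.2 The Dynamic Bradley-Terry Model

Bong et al. (2020) let the winning probabilities be arbitrary Lipschitz functions of time, bounded below by $p$. They fit the model to kernel-smoothed outcomes. With at least $T$ games per pair, their oracle inequality has the form

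$$\|\hat\beta(t)-\beta^*(t)\|_\infty\lesssim e^{1/p}\big(\delta_h(t)+h\big),\qquad h\asymp\Big(\frac{\log N}{NT}\Big)^{1/3}.$$

Here $\delta_h(t)$ measures the imbalance of the schedule and need not tend to zero. The factor $e^{1/p}$ may be replaced by $M(t)=\max_{i,j}e^{\beta_i^*(t)-\beta_j^*(t)}$, but this too can be exponentially large.

The closest later results assume that the model is correct. Karlé and Tyagi (2023) obtain the rate $T^{-1/3}$ for a nearest-neighbor spectral method, with polynomial factors in $M(t)$. Tian et al. (2023) obtain the entrywise bound $\sqrt{\log(NT)/(NTh)}+h^2$ for a kernel spectral method, with $M(t)$ bounded and $Th\to\infty$. Araya et al. (2023) give $\ell_2$ bounds in a related linear model. We know of no earlier result that identifies the optimal dependence on $p$ in the dynamic problem.

## 2 Time-varying Bradley-Terry Model

### 2.1 Model Setup

Let $N\ge2$. Team $i$ beats team $j$ at time $t\in[0,1]$ with probability $p_{ij}(t)=1-p_{ji}(t)$, and we put $p_{ii}=1/2$. Outcomes are independent given the schedule. We consider two designs.

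- **(R) Regular.** The schedule is deterministic. Every open subinterval of $[0,1]$ of length $l$ contains at least $\lfloor Tl\rfloor$ games of each pair.
- **(S) Scattered.** There are $T\binom N2\ge3$ independent games, each with a uniformly random pair and time. Here $T$ may be much smaller than one.

Design (R) is the lower density bound of Bong et al., with their $D_mT$ renamed $T$. Their upper density bound is not needed.

Fix $t$. The *score* of team $i$ is $s_i=\sum_{j=1}^Np_{ij}(t)$. The projection parameter $\beta^*(t)$ minimizes $\sum_{i\ne j}p_{ij}(t)\log(1+e^{\beta_j-\beta_i})$ over centered vectors, meaning those with $\sum_i\beta_i=0$. Equivalently,

$$\Sigma(\beta^*(t))=s,\qquad\text{where }\ \Sigma(\beta)_i=\sum_{j=1}^N\sigma(\beta_i-\beta_j).$$

For $z\in\mathbb R^N$ and $A\subseteq[N]$, define

$$U_A(z)=\sum_{i\in A}z_i-\frac{|A|^2}{2},\qquad\text{so that}\qquad U_A(s)=\sum_{i\in A,\,j\notin A}p_{ij}(t).$$

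When $A$ consists of the weakest teams, $U_A(s)$ is the expected number of upsets across the cut in one round robin.

### 2.2 Estimation

The inputs are an integer $q\ge1$ bounding the smoothness and a failure probability $\delta$. Write $\lambda=\log(1/\delta)$. The constants $C_1,C_2$ below are fixed in Section 7.5.

Split the games into three folds. In (R), assign the games of each pair cyclically in time order. In (S), take three blocks of equal size. Let $\mathcal H=\{2^jh_0:j\ge0\}\cap(0,1]$, with $h_0=6q/T$ in (R) and $h_0=1/(N^2T)$ in (S). For each fold and each $h\in\mathcal H$, form

$$\hat p^{\,h}_{ij}=\sum_\ell a_\ell\,\mathbf 1\{i\text{ beats }j\text{ in game }\ell\},$$

using the polynomial-reproducing weights of Section 7.4. We use three operations.

*Selection (Lepski, 1990).* Given estimates $\hat v_h$, a norm and decreasing radii $\rho_h$, return $\hat v_h$ for the largest $h\in\mathcal H$ such that $\|\hat v_h-\hat v_{h'}\|\le2\rho_{h'}$ for all smaller $h'\in\mathcal H$.

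*Counting.* For a set $E$ of ordered pairs, apply selection to $(\sum_{(i,j)\in E}\hat p^{\,h}_{ij})_+^{1/2}$ with radii $C_1\sqrt{\lambda/(Th)}$. Let $\hat U(E)$ be the square of the result.

*Profiling.* Given $z\in\mathbb R^N$, sort its coordinates increasingly as $z_{(1)},\dots,z_{(N)}$, breaking ties by label. Let $k(i)$ be the rank of $i$ and $A_k=\{i:k(i)\le k\}$. The *profile* of $z$ consists of

$$\hat U_k=\hat U(A_k\times A_k^c)\ \ (k<N),\qquad \hat U_N=0,\qquad \hat d_i=\big((z_i-k(i))^2+\hat U_{k(i)}\big)^{1/2}.$$

Write $m_k=k(N-k)$ and $\|v\|_\omega=\max_i|v_i|/\omega_i+(\sum_iv_i^2/\omega_i^3)^{1/2}$. The estimator has four steps.

1. **Rough ranking (fold 1).** Compute $\hat U_i^+=\hat U(\{(i,j):j\ne i\})$ and $\hat U_i^-=\hat U(\{(j,i):j\ne i\})$. Put $s_i^0=\frac12+\hat U_i^+$ if $\hat U_i^+\le\hat U_i^-$, and $s_i^0=N-\frac12-\hat U_i^-$ otherwise.

2. **Team scores (fold 2).** Profile $s^0$, write $i\prec j$ when $k(i)<k(j)$, and put $\hat p=\min_{k<N}\hat U_k/m_k$. Define
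$$\tilde s_i^{\,h}=k(i)-\tfrac12+\sum_{j\succ i}\hat p^{\,h}_{ij}-\sum_{j\prec i}\hat p^{\,h}_{ji}.$$
Select $\tilde s$ from this family with the norm $\|\cdot\|_{\hat d}$ and radii $C_2(\hat\tau_h^{1/2}+\hat\tau_h)$, where $\hat\tau_h=\lambda/(Th\hat pN)$.

3. **Reconciliation (fold 3).** Profile $\tilde s$. With this new profile, put $R_k=\int_{\tilde s_{(k)}}^{\tilde s_{(k+1)}}((y-k)^2+\hat U_k)^{-3/2}dy$. Let $\hat s$ minimize
$$\mathcal V(z)=\max_i\frac{|z_i-\tilde s_i|}{\hat d_i}+\sum_i\frac{(z_i-\tilde s_i)^2}{\hat d_i^{\,3}}+\sum_{k<N}R_k\,|U_{A_k}(z)-\hat U_k|$$
over the convex set
$$Z=\Big\{z:\ \sum_iz_i=\tfrac{N^2}2,\quad |z_i-\tilde s_i|\le\tfrac{\hat d_i}{20}\ \ \forall i,\quad U_{A_k}(z)\ge\tfrac{\hat U_k}2\ \ \forall k<N\Big\}.$$

4. **Fitting.** Let $\hat\beta(t)$ be the centered solution of $\Sigma(\beta)=\hat s$, and rank the teams by it.

If any step is undefined, return $\hat\beta(t)=0$.

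The reason for Step 3 is that a small bias, repeated across many cuts, accumulates in the ratings. A cut involves many more games than a single team, so it can be smoothed less. Step 3 corrects the team scores with these less biased counts.

## 3 Our Contributions

Write $\Lambda=\min(N,p^{-1/2})$.

1. We find the minimax rate for every Hölder exponent (Theorems 3–5). For $L$-Lipschitz probabilities it is
$$\Big(\frac{L\lambda}{p^2NT}\Big)^{1/3}\Big(1+\frac{\Lambda}{N^{1/3}}\Big)+\frac{\Lambda L}{pT}\,\mathbf 1\{\text{design (R)}\}.$$
It is attained without knowledge of the exponent, $L$ or $p$. Outside the range of our upper bound, no estimator is consistent.

2. We show that the sharp condition number of the projection is $\Lambda/p$ (Theorem 2).

3. We find the price of misspecification in design (S). If the model is correct, the factor $1+\Lambda N^{-1/3}$ disappears. Without the model it is unavoidable, and it diverges when $p\ll N^{-2/3}$.

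Several ideas come from earlier work. Reading the Fisher information as an electrical network follows Hendrickx et al. (2020), Chen (2023) and Han et al. (2026). Chen, Gao and Zhang (2022) also use a rough ranking from a separate sample. Chatterjee et al. (2011) control a related likelihood through the slack in degree-sequence inequalities. The main new tool is Lemma 3, a Green function estimate whose constant does not depend on the ratings. Its proof uses a Doeblin-type minorization.

## 4 Existence and Uniqueness of the Solution

Call $z$ *admissible* if $\sum_iz_i=N^2/2$ and $U_A(z)>0$ for all nonempty proper $A\subset[N]$. Call it *$p$-admissible* if moreover $U_A(z)\ge p|A|(N-|A|)$ for all $A$.

The equation $\Sigma(\beta)=z$ has a centered solution exactly when $z$ is admissible. This solution, denoted $B(z)$, is unique and smooth in $z$. These facts are classical (Ford, 1957; Joe, 1988; Aldous and Kolesnik, 2022), and we recall the proof in Section 7.1.

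For admissible $s$ with $\beta=B(s)$, put $d_i=\sum_{j=1}^N\sigma'(\beta_i-\beta_j)$. We say that $z$ is *close to $s$* if $|z_i-s_i|\le d_i/2$ for every $i$. The following result is deterministic.

**Theorem 1.** *In Step 3, suppose that all $\hat d_i$ and all $\hat U_k$ with $k<N$ are positive. Suppose that $Z$ contains an admissible $s$ such that $\tilde s$ is close to $s$. Then every point of $Z$ is admissible, $\hat s$ and $\hat\beta(t)$ exist and are unique, and*
$$\|\hat\beta(t)-B(s)\|_\infty\le C\,\mathcal V(s)$$
*for an absolute constant $C$.*

## 5 Statistical Properties of the Time-varying Bradley-Terry Model

### 5.1 Preliminaries

Fix $\kappa\ge2$.

**Assumption 1.** Let $0<\alpha\le q$, $0<p\le1/4$ and $L\ge p$. For all $i\ne j$ and $t,t'\in[0,1]$:

1. $p_{ij}(t)\ge p$;
2. the derivative of $p_{ij}$ of order $\lceil\alpha\rceil-1$ is $(\alpha+1-\lceil\alpha\rceil)$-Hölder with constant $L$;
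3. $p_{ij}(t')\le\kappa\,p_{ij}(t)+L|t-t'|^\alpha$.

Condition 3 compares the variances of games played at nearby times. It holds automatically if $\alpha\le1$, which includes the setting of Bong et al., or if $p\ge1/\kappa$. The condition $L\ge p$ excludes an essentially static problem.

**Assumption 2.** $\delta\le1/(8N\log(e+T))$.

Put $\gamma=\alpha/(2\alpha+1)$ and

$$\varepsilon(m)=L^{1-2\gamma}\Big(\frac{p\lambda}{mT}\Big)^{\gamma},\qquad \varepsilon_0=\begin{cases}LT^{-\alpha}&\text{in (R)},\\0&\text{in (S)}.\end{cases}$$

Our results are stated in terms of

$$\eta=\frac{\varepsilon(N)+\varepsilon_0}{p},\qquad r=\frac{\varepsilon(N)+\Lambda\,\varepsilon(N^2)+\Lambda\,\varepsilon_0}{p}.$$

Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ and $\asymp$ are positive and depend only on $\alpha,q,\kappa$.

### 5.2 Stability of the Projection

**Theorem 2.** *Let $p\le1/4$ and $0<\epsilon\le p/4$. Let $s$ be $p$-admissible, and let $z$ satisfy $\sum_iz_i=N^2/2$ and $\|z-s\|_\infty\le\epsilon N$. Then $z$ is admissible and*
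$$\|B(z)-B(s)\|_\infty\le C\,\Lambda\epsilon/p.$$
*For all $N,p,\epsilon$, some such pair satisfies the reverse inequality with $c$ in place of $C$. Both constants are absolute.*

**Remark 1.** Bong et al. first bound $\|\Sigma(\hat\beta)-s\|_\infty/(N-1)$ and then apply an inequality of Simons and Yao. Theorem 2 can replace that second step. It substitutes $C\Lambda/p\le Cp^{-3/2}$ for both $M(t)$ and $e^{1/p}$.

### 5.3 Oracle Properties

**Theorem 3.** *Under Assumptions 1 and 2, in either design, suppose that $\eta\le c$. For each $t\in[0,1]$, with probability at least $1-\delta$,*
$$\|\hat\beta(t)-\beta^*(t)\|_\infty\le Cr.$$
*If the design is (S) and the Bradley-Terry model holds at time $t$, the bound improves to $C\varepsilon(N)/p$.*

For a uniform guarantee, let $n=N^2T$ and divide $[0,1]$ into $G=\lceil n^{q+2}\rceil$ equal cells. Compute the estimator at each midpoint with $\delta/G$ in place of $\delta$, and use that value throughout the cell.

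**Theorem 4.** *Under Assumptions 1 and 2, suppose that $\eta\le c$ and $\delta\le1/(N^2T)$. With probability at least $1-\delta$, this estimator satisfies*
$$\sup_{t\in[0,1]}\|\hat\beta(t)-\beta^*(t)\|_\infty\le Cr.$$

**Remark 2.** For constant $p$ and $L$ in design (S), the rate is $(\lambda/(NT))^{\gamma}$. Thus $\omega(\log N)$ games per team suffice for uniform consistency. At $\alpha=2$ this is the rate of Tian et al., now without the Bradley-Terry assumption or the condition $Th\to\infty$.

### 5.4 Lower Bounds

**Theorem 5.** *Fix $t\in[0,1]$, parameters as in Assumption 1, and $\delta\le1/16$. Consider design (S), or a suitable schedule in design (R). For every estimator $\check\beta$, there are winning probabilities satisfying Assumption 1 under which, with probability greater than $\delta$,*
$$\|\check\beta-\beta^*(t)\|_\infty\ge\begin{cases}c\,r&\text{if }\eta\le1,\\ c&\text{if }\eta>1.\end{cases}$$
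*The lower bound $c\min(\varepsilon(N)/p,1)$ holds even within the Bradley-Terry model.*

Theorems 3 and 4, including the well-specified case of Theorem 3, are therefore optimal at every confidence level they cover. The condition $\eta\le c$ excludes only cases in which consistency is impossible.

**Remark 3.** The term $\varepsilon_0$ is the cost of interpolating between common game times, as in Cai and Yuan (2011). The bandwidth of Bong et al. is formally allowed to fall below $1/T$, although their bias lemma requires $Th\to\infty$. Theorem 5 shows that an error of order $1/T$ cannot be avoided in their design, however large $N$ is.

## 6 Conclusion

The minimax error has three sources: the fluctuation of a single team, a coherent change in the frequency of upsets, and gaps in the schedule. The last two are amplified by $\Lambda$. One adaptive estimator attains the resulting rate.

We have not treated schedules in which some pairs can never meet. We have also not optimized the constants or studied the estimator numerically.

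## 7 Appendices: Proofs of Theorems

### 7.1 Deterministic Lemmas

Write $w=\sigma'$. The Jacobian $H$ of $\Sigma$ is given by $(Hf)_i=\sum_jw(\beta_i-\beta_j)(f_i-f_j)$. It is symmetric and positive definite on centered vectors.

Every $\Sigma(\beta)$ is admissible, because $U_A(\Sigma(\beta))=\sum_{i\in A,j\notin A}\sigma(\beta_i-\beta_j)$. Conversely, let $z$ be admissible. The function

$$\beta\mapsto\sum_{i<j}\log(e^{\beta_i}+e^{\beta_j})+\sum_i(\tfrac12-z_i)\beta_i$$

has gradient $\Sigma(\beta)-z$. Replacing each logarithm by $\max(\beta_i,\beta_j)$ bounds it below by $\sum_k(\beta_{(k+1)}-\beta_{(k)})U_{I_k}(z)$, where $I_k$ indexes the $k$ smallest ratings. It is therefore coercive and strictly convex on centered vectors. This gives existence and uniqueness of $B(z)$, and the inverse function theorem gives smoothness.

Now fix an admissible $s$ and $\beta=B(s)$. Define

$$S(x)=\sum_j\sigma(x-\beta_j),\qquad d(x)=S'(x),\qquad D(y)=d(S^{-1}(y))\quad(0<y<N).$$

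Thus $s_i=S(\beta_i)$ and $d_i=d(\beta_i)=D(s_i)\ge1/4$. Since $|w'|\le w\le\min(\sigma,1-\sigma)$,

$$d(x')\le e^{|x-x'|}d(x),\qquad |D'|\le1,\qquad D(y)\le\min(y,N-y).\tag{1}$$

We have $(S^{-1})'=1/D$. Hence, if $z$ is close to $s$,

$$\tfrac12d_i\le D\le\tfrac32d_i\ \text{ between }s_i\text{ and }z_i,\qquad |S^{-1}(z_i)-\beta_i|\le\int_0^{d_i/2}\frac{dv}{d_i-v}=\log2.\tag{2}$$

**Lemma 1.** *Let $z$ be close to $s$. Suppose that $y\in(0,N)$ and $A\subseteq[N]$ satisfy $z_i\le y$ for $i\in A$ and $z_j\ge y$ for $j\notin A$. Then*
$$D(y)^2\le(y-|A|)^2+4U_A(s)\le27D(y)^2.$$
*Moreover, $|A|\le4y$ and $N-|A|\le4(N-y)$.*

*Proof.* Put $x=S^{-1}(y)$, $a=\sum_{i\in A}\sigma(\beta_i-x)$ and $b=\sum_{j\notin A}\sigma(x-\beta_j)$. Then $y-|A|=b-a$. By (2), every argument of $\sigma$ in these sums is at most $\log2$. For $u,v\le\log2$,

$$w(u)\le\sigma(u)\le3w(u),\qquad \frac{\sigma(u+v)}{\sigma(u)\sigma(v)}=1+\frac{e^u+e^v}{1+e^{u+v}}\in[1,3].$$

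So $d(x)\le a+b\le3d(x)$ and $ab\le U_A(s)\le3ab$. The first claim follows from $(b-a)^2+4ab=(a+b)^2$.

For $i\in A$, closeness and (1) give $s_i\le2z_i\le2y$. Thus $|A|^2/2\le\sum_{i\in A}s_i\le2y|A|$. The last claim is symmetric. ∎

**Lemma 2.** *Let $s$ be $p$-admissible, where $0<p\le1/2$. Put $\mu(y)=y(N-y)$, $y_0=\max(1,pN)/8$ and $J=[y_0,N-y_0]$. Then $J$ contains the coordinates of every vector close to $s$, and:*

*(a) $D(y)^2\gtrsim\operatorname{dist}(y,\mathbb Z)^2+p\mu(y)$ on $J$. In particular, $d_i\gtrsim\sqrt{p\mu(s_i)}\gtrsim pN$.*

*(b) $\int_JD^{-2}+\sum_id_i^{-2}\lesssim\log(4N)/(pN)$ and $\sum_id_i^{-3}\lesssim(pN)^{-2}$.*

*(c) For $0\le g<1/2$, $\ \int_J\sqrt{p\mu}\;\mu^{-g}D^{-2}\,dy\lesssim\Lambda N^{-2g}$.*

*The constants are absolute, except that the one in (c) depends on $g$.*

*Proof.* Both $s_i$ and $N-s_i$ are at least $\frac12+p(N-1)\ge4y_0$. By (1), $J$ therefore contains the coordinates of close vectors and all the intervals $S([\beta_i,\beta_i+1])$. By symmetry, we estimate $D$ only for $y\le N/2$.

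(a) Apply Lemma 1 with $z=s$ and $A=\{i:s_i\le y\}$. With $k=|A|$, it gives $D(y)^2\gtrsim(y-k)^2+pk(N-k)$. If $|y-k|\le y/2$, then $k(N-k)\gtrsim yN$. Otherwise $(y-k)^2\ge y^2/4\gtrsim pNy$.

(b) Integrating (a) gives $\int_JD^{-2}\lesssim\log(4N)/(pN)$ and $\int_JD^{-3}\lesssim(pN)^{-3/2}y_0^{-1/2}\lesssim(pN)^{-2}$. For $a\in\{2,3\}$, (1) gives $d_i^{-a}\lesssim\int_{\beta_i}^{\beta_i+1}w(x-\beta_i)d(x)^{-a}dx$. Summing over $i$ and substituting $y=S(x)$ yields $\sum_id_i^{-a}\lesssim\int_JD^{-a}$.

(c) On the part of $J\cap[0,N/2]$ within $1/2$ of the integer $k-1$, we have $\mu\asymp kN$. By (a), this part contributes at most a constant times $(kN)^{-g}\min\{1,(pkN)^{-1/2}\}$. Sum over $1\le k\le N$. The first term of the minimum gives $N^{1-2g}$, and the second gives $p^{-1/2}N^{-2g}$. ∎

**Lemma 3.** *Let $Hf=\xi$, let $z$ be close to $s$, and put $\Xi(y)=\sum_{i:z_i\le y}\xi_i$. Then*
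$$\max_if_i-\min_if_i\le2\max_i\frac{|\xi_i|}{d_i}+4\int_{z_{(1)}}^{z_{(N)}}\frac{|\Xi(y)|}{D(y)^3}\,dy+32\sum_i\frac{|\xi_i|\,|z_i-s_i|}{d_i^3}.$$

*Proof.* Fix teams $a,b$ and solve $Hg=e_a-e_b$, where $e_i$ are the coordinate vectors. Put $\pi_j(x)=w(x-\beta_j)/d(x)$ and $\bar g(x)=\sum_j\pi_j(x)g_j$. Since $(Hg)_i=d_i(g_i-\bar g(\beta_i))$,

$$f_a-f_b=\langle g,\xi\rangle=\frac{\xi_a}{d_a}-\frac{\xi_b}{d_b}+\sum_i\bar g(\beta_i)\xi_i.\tag{3}$$

We claim that $|\bar g'(x)|\le4/d(x)^2$. Fix $x$. The vector $\pi'(x)$ sums to zero and satisfies $|\pi_j'|\le2\pi_j$. Solve $HF=\pi'(x)$, choosing the additive constant so that $\sum_j\pi_jF_j=0$. Then $\bar g'(x)=\langle HF,g\rangle=F_a-F_b$.

From $w(u)=1/(4\cosh^2(u/2))$ we get $w(u+v)\ge w(u)w(v)$. Therefore $w(\beta_i-\beta_j)\ge d(x)^2\pi_i\pi_j$. At an index $i$ that maximizes $F$,

$$2\pi_i\ge(HF)_i\ge d(x)^2\pi_i\sum_j\pi_j(F_i-F_j)=d(x)^2\pi_iF_i.$$

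The same argument applies to $-F$. So $\|F\|_\infty\le2/d(x)^2$, which proves the claim.

The function $\phi=\bar g\circ S^{-1}$ thus satisfies $|\phi'|\le4D^{-3}$. Since $\sum_i\xi_i=0$, the last sum in (3) equals

$$-\int_{z_{(1)}}^{z_{(N)}}\phi'(y)\,\Xi(y)\,dy+\sum_i\big(\phi(s_i)-\phi(z_i)\big)\xi_i.$$

Now use (2). ∎

### 7.2 Proof of Theorem 1

Take $z\in Z$, and put $\xi=z-s$ and $s^u=s+u\xi\in Z$ for $u\in[0,1]$. Call $u$ *good* if $s^u$ is admissible and $\tilde s$ is close to $s^u$. The value $u=0$ is good. A superscript $u$ denotes quantities computed from $s^u$.

Let $u$ be good. Since $\hat U_k\le2U_{A_k}(s^u)$, Lemma 1 and (2) give

$$(y-k)^2+\hat U_k\le27D^u(y)^2\ \text{ on }[\tilde s_{(k)},\tilde s_{(k+1)}],\qquad \hat d_i\le8d_i^u.\tag{4}$$

The definition of $Z$ then improves closeness to

$$|\tilde s_i-s_i^u|\le0.4\,d_i^u.\tag{5}$$

The derivative $f=\frac d{du}B(s^u)$ is centered and solves $H^uf=\xi$. Apply Lemma 3 with the close vector $\tilde s$. Both $|\xi_i|$ and $|\tilde s_i-s_i^u|$ are at most $|z_i-\tilde s_i|+|s_i-\tilde s_i|$. On $[\tilde s_{(k)},\tilde s_{(k+1)})$ we have $\Xi=U_{A_k}(z)-U_{A_k}(s)$. Hence (4) gives

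$$\|f\|_\infty\le C\big(\mathcal V(z)+\mathcal V(s)\big).\tag{6}$$

Let $u^*$ be the supremum of the $u$ for which all of $[0,u]$ is good. By (6), $B(s^u)$ converges as $u\uparrow u^*$. So $s^{u^*}$ lies in the image of $\Sigma$ and is admissible, and (5) holds at $u^*$. A neighborhood of $u^*$ in $[0,1]$ is then good, which forces $u^*=1$. Thus $z$ is admissible.

The function $\mathcal V$ is strictly convex and $Z$ is compact and convex, so $\hat s$ exists and is unique. Integrate (6) with $z=\hat s$ and use $\mathcal V(\hat s)\le\mathcal V(s)$. ∎

### 7.3 Proof of Theorem 2

**Upper bound.** Put $\xi=z-s$. As $\sum_i\xi_i=0$,

$$\Big|\sum_{i\in A}\xi_i\Big|\le\epsilon N\min(|A|,N-|A|)\le2\epsilon|A|(N-|A|).$$

So every $s^u=s+u\xi$ with $u\in[0,1]$ is $p/2$-admissible. Apply Lemma 3 at $s^u$, with $s^u$ itself as the close vector. Lemma 1 gives $|\Xi|\le32\epsilon\mu$. By Lemma 2(a), and by Lemma 2(c) with $g=0$,

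$$\Big\|\frac d{du}B(s^u)\Big\|_\infty\lesssim\frac\epsilon p+\frac\epsilon p\int_J\frac{\sqrt{p\mu}}{(D^u)^2}\lesssim\frac{\Lambda\epsilon}p.$$

Integrate over $u$.

**Sharpness.** The *ladder* with upset probability $\theta$ has $p_{ij}=\theta$ for all $i<j$. Its scores are

$$s_i(\theta)=i-\tfrac12+\theta\xi_i,\qquad \xi_i=N+1-2i.$$

We prove that, for $0<\epsilon\le p/2$,

$$\|B(s(p+\epsilon))-B(s(p))\|_\infty\gtrsim\Lambda\epsilon/p.\tag{7}$$

This suffices, since $s(p)$ is $p$-admissible and $\|\xi\|_\infty\le N$.

Let $\theta\in[p,3p/2]$ and $\beta=B(s(\theta))$. Then $U_{[k]}(s)=\theta m_k$ and $s_{k+1}-s_k=1-2\theta\ge1/4$. On $[s_k,s_{k+1}]$, Lemma 1 gives

$$D^2\le(\tfrac12+\theta N)^2+\theta N^2\lesssim(N/\Lambda)^2.$$

Hence $\beta_{k+1}-\beta_k\ge g$ for every $k$, where $g=c\Lambda/N\le1$.

For $i<j$, we have $(j-i)^2\le2\,\#\{(k,l):i\le k\le l<j\}$ and $w(\beta_i-\beta_j)\le e^{\beta_i-\beta_j}\le2\sigma(\beta_i-\beta_j)$. Shifting $j$ down by $l-k$ gives

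$$\xi^\top H\xi\le8\sum_{k\le l}\ \sum_{i\le k,\ j>l}e^{\beta_i-\beta_j}\le16\sum_{k\le l}e^{-g(l-k)}\theta m_k\lesssim\frac{pN^4}{\Lambda}.$$

Since $H\,d\beta/d\theta=\xi$ and $\|\xi\|_2^2\ge N^3/4$, the Cauchy-Schwarz inequality yields

$$\frac d{d\theta}\langle\xi,\beta\rangle\ge\frac{\|\xi\|_2^4}{\xi^\top H\xi}\gtrsim\frac{N^2\Lambda}p.$$

Integrating and using $\|\xi\|_1\le N^2$ proves (7). ∎

### 7.4 The Smoothing Weights

Fix a fold and an interval $I\subseteq[0,1]$ of length $h$ containing $t$. Games outside $I$ receive weight zero.

In design (R), cut $I$ into $2q$ equal pieces and keep alternate pieces. For each pair, every kept piece contains at least $\nu=\lfloor Th/(6q)\rfloor\ge1$ games of the fold. Form $\nu$ disjoint $q$-tuples of games, each with one game from every kept piece. Within a tuple, let $a_\ell$ be $1/\nu$ times the Lagrange basis polynomial of game $\ell$, evaluated at $t$. Unused games get weight zero. The nodes are $h/(2q)$-separated, so $|a_\ell|\le(2q)^{q-1}/\nu$.

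In design (S), let $\varphi_0,\dots,\varphi_{q-1}$ be the orthonormal Legendre polynomials on $I$, and put $K(x)=\sum_j\varphi_j(t)\varphi_j(x)$. Then $|K|\le q^2/h$ on $I$. Set $a_\ell=\binom N2K(t_\ell)/M'$, where $t_\ell$ is the time of game $\ell$ and $M'=\lfloor T\binom N2/3\rfloor$ is the fold size.

Both constructions reproduce polynomials of degree less than $q$, in expectation in the case of (S). Taylor's theorem and condition 3 of Assumption 1 give, whenever $Lh^\alpha\le p$,

$$|a_\ell|\lesssim\frac1{Th},\qquad|\mathbb E\hat p^{\,h}_{ij}-p_{ij}(t)|\lesssim Lh^\alpha,\qquad\sum_\ell\mathbb E\big[a_\ell^2\mathbf 1\{i\text{ beats }j\text{ in }\ell\}\big]\lesssim\frac{p_{ij}(t)}{Th}.\tag{8}$$

The constants depend only on $q$ and $\kappa$.

### 7.5 Proof of Theorem 3

Let $s$ be the true score vector at time $t$, which is $p$-admissible, and let $\beta=\beta^*(t)$. Write $p_{ij}=p_{ij}(t)$.

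We apply $O(N|\mathcal H|)$ concentration inequalities, each conditionally on the earlier folds and each with failure probability $e^{-C\lambda}$. Since $|\mathcal H|\le1+\log_2(N^2T)$, Assumption 2 makes their total failure probability at most $\delta$ for a large absolute constant $C$. We work on the event that all of them hold. The constant $c$ in $\eta\le c$ is chosen last.

**Bandwidths.** For $N/2\le m\le N^2$, put $\eta(m)=(\varepsilon(m)+\varepsilon_0)/p\le2\eta$ and $h_*(m)=(p\lambda/(L^2mT))^{1/(2\alpha+1)}$. Then

$$Lh_*(m)^\alpha=\varepsilon(m),\qquad\frac\lambda{Th_*(m)}=\frac{m\,\varepsilon(m)^2}p.\tag{9}$$

For small $c$ we have $\varepsilon(m)\le p\le L$, so $1/(N^2T)\le h_*(m)\le1$. In design (R), also $Lh_0^\alpha\le p$, and hence $h_0\le1$.

Let $\bar h(m)$ be the largest element of $\mathcal H$ not exceeding $\max(h_*(m),h_0)$. Then (8) applies to all $h\le\bar h(m)$, and

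$$L\bar h(m)^\alpha\lesssim p\,\eta(m),\qquad\frac\lambda{T\bar h(m)}\le2pm\,\eta(m)^2.\tag{10}$$

Suppose that a family of estimates satisfies $\|\hat v_h-v\|\le\rho_h$ for all $h\le h_*(m)$ in $\mathcal H$. Then $\bar h=\bar h(m)$ passes the selection test, vacuously so if $\bar h=h_0$. The selected estimate $\hat v$ therefore satisfies

$$\|\hat v-v\|\le2\rho_{\bar h}+\|\hat v_{\bar h}-v\|.\tag{11}$$

**Counts.** Let $E$ be a set of $m\ge N-1$ ordered pairs, chosen independently of the fold. Put $U=\sum_Ep_{ij}\ge pm$ and $\hat U^h=\sum_E\hat p^{\,h}_{ij}$. For $h\le\bar h(m)$, Bernstein's inequality, (8) and $m\le\sqrt{Um/p}$ give

$$|\hat U^h-U|\lesssim b_h\sqrt U+b_h^2,\qquad b_h=\sqrt{\lambda/(Th)}+Lh^\alpha\sqrt{m/p}.$$

Hence $|(\hat U^h)_+^{1/2}-U^{1/2}|\lesssim b_h$. For $h\le h_*(m)$ we have $b_h\le2\sqrt{\lambda/(Th)}$. So (11) applies if $C_1$ is large enough, depending only on $q,\kappa$. Together with (10), it gives $|\hat U(E)^{1/2}-U^{1/2}|\lesssim\eta(m)\sqrt{pm}$. Consequently

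$$|\hat U(E)-U|\lesssim\eta(m)\sqrt{pmU},\qquad U/2\le\hat U(E)\le2U.\tag{12}$$

Now let $z$ be close to $s$ and independent of the fold. By (12), Lemma 1 and (2), its profile satisfies

$$(y-k)^2+\hat U_k\asymp D(y)^2\ \text{ on }[z_{(k)},z_{(k+1)}],\qquad\hat d_i\asymp d_i,\tag{13}$$

with absolute constants.

**Step 1.** The two counts for team $i$ estimate $s_i-\frac12$ and $N-\frac12-s_i$. By (12), the target of the smaller count is at most $4\min(s_i,N-s_i)$. So (12) and Lemma 2(a) give

$$|s_i^0-s_i|\lesssim\eta\sqrt{p\mu(s_i)}\lesssim\eta d_i.$$

In particular, $s^0$ is close to $s$.

**Step 2.** Let $p_*\in[p,1/2]$ be the largest number for which $s$ is $p_*$-admissible. We first show that $\hat p\asymp p_*$.

The vector $(S^{-1}(s_i^0))_i$ has the same order as $s^0$ and lies within $\log2$ of $\beta$. Sorting does not increase sup-norm distances, so $|\beta_i-\beta_{(k(i))}|\le2\log2$. Each term of $U_{A_k}(s)=\sum_{i\in A_k,j\notin A_k}\sigma(\beta_i-\beta_j)$ is therefore at most $16$ times the corresponding term for the true bottom $k$ teams. Those teams minimize $U_A(s)$ among sets of size $k$. With (12), this gives $p_*/2\le\hat p\le32p_*$.

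In the rest of this step we use Lemma 2 with $p_*$ in place of $p$. Put $V_i=\sum_{j\succ i}p_{ij}+\sum_{j\prec i}p_{ji}$. We claim that

$$V_i\lesssim\frac{d_i^2}{p_*N},\qquad\sum_i\frac{V_i}{d_i^3}\lesssim\frac{\log(4N)}{p_*N}.\tag{14}$$

Lemma 1 with $y=s_i^0$ gives $k(i)\le6s_i$ and $N-k(i)\le6(N-s_i)$. Also $V_i\le s_i+k(i)$ and $V_i\le(N-k(i))+(N-s_i)$. Thus $V_i\le7\min(s_i,N-s_i)$, and the first bound follows from Lemma 2(a).

The sum in (14) equals $\sum_{i\prec j}p_{ij}(d_i^{-3}+d_j^{-3})$. We split it in two.

- If $i\prec j$ and $\beta_j-\beta_i\le1$, then $|\beta_i-\beta_j|\le2$ by (2). Team $i$ has at most $d_i/w(2)$ teams within this distance. These pairs contribute $O(\sum_id_i^{-2})$.
- If $\beta_j-\beta_i>1$, then $d_i^{-3}+d_j^{-3}\lesssim\int_{\beta_i}^{\beta_j}d(x)^{-3}dx$ by (1). Put $A(x)=\{i:\beta_i\le x\}$. By Lemma 1, these pairs contribute at most a constant times
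$$\int_{\beta_{(1)}}^{\beta_{(N)}}\frac{U_{A(x)}(s)}{d(x)^3}\,dx\lesssim\int_{\beta_{(1)}}^{\beta_{(N)}}\frac{dx}{d(x)}\le\int_JD^{-2}.$$

Lemma 2(b) completes the proof of (14).

Fix $h\le\bar h(N)$, and put $\tau_h=\lambda/(Thp_*N)$ and $\zeta=\tilde s^{\,h}-\mathbb E\tilde s^{\,h}$. The formula for $\tilde s^{\,h}$ returns $s$ if each $\hat p^{\,h}_{ij}$ is replaced by $p_{ij}$. So each coordinate has bias $O(NLh^\alpha)$, and Lemma 2(a,b) gives

$$\|\mathbb E\tilde s^{\,h}-s\|_d\lesssim Lh^\alpha/p_*.$$

Game $\ell$ contributes $a_\ell(e_i-e_j)$ to $\tilde s^{\,h}$ if $i$ beats $j$ and $i\prec j$, and contributes zero otherwise. By (8), $\operatorname{Var}\zeta_i\lesssim V_i/(Th)$. Bernstein's inequality and (14) give $\max_i|\zeta_i|/d_i\lesssim\tau_h^{1/2}+\tau_h$.

For the Euclidean part of the norm we use Talagrand's inequality in the form of Klein and Rio (2005, Theorem 1.1). Let $X_\ell$ be independent centered vectors with $\|X_\ell\|_2\le b$. Put $Y=\|\sum_\ell X_\ell\|_2$ and $v=\sup_{\|u\|_2\le1}\sum_\ell\mathbb E\langle u,X_\ell\rangle^2$. Then, for $x>0$,

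$$\mathbb P(Y\ge\mathbb EY+x)\le\exp\Big(-\frac{x^2}{2v+4b\,\mathbb EY+3bx}\Big).$$

Apply this to $Y=(\sum_i\zeta_i^2/d_i^3)^{1/2}$. Using (8), (14), $d_i\ge1/4$, $d_i\gtrsim p_*N$ and $\log(4N)\le\lambda$, we find

$$\mathbb EY^2\lesssim\tau_h,\qquad\lambda v\lesssim\frac\lambda{Th}\max_i\frac{V_i}{d_i^3}\lesssim\tau_h,\qquad\lambda b\lesssim\frac\lambda{Th}\max_id_i^{-3/2}\lesssim\tau_h.$$

Hence $Y\lesssim\tau_h^{1/2}+\tau_h$. Altogether,

$$\|\tilde s^{\,h}-s\|_d\lesssim\tau_h^{1/2}+\tau_h+Lh^\alpha/p_*.$$

For $h\le h_*(N)$, the last term is at most $\tau_h^{1/2}$. We also have $\hat d_i\asymp d_i$ and $\hat\tau_h\asymp\tau_h$. So (11) applies if $C_2$ is large enough, depending only on $q,\kappa$. By (10) and $p_*\ge p$,

$$\|\tilde s-s\|_d\lesssim\eta.\tag{15}$$

**Steps 3 and 4.** By (15), $\tilde s$ is close to $s$. By (12), (13) and (15), the weights in Step 3 are positive and $s\in Z$. Theorem 1 applies, so it remains to bound $\mathcal V(s)$.

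The first two terms of $\mathcal V(s)$ are $O(\eta)$ by (15). On $[\tilde s_{(k)},\tilde s_{(k+1)}]$, Lemma 1 gives $U_{A_k}(s)\lesssim D^2$ and $m_k\le16\mu$. By (12) and (13), the third term is at most a constant times

$$\sum_{k<N}\eta(m_k)\sqrt{pm_k}\int_{\tilde s_{(k)}}^{\tilde s_{(k+1)}}\frac{dy}{D(y)^2}.\tag{16}$$

The function $\eta(m)\sqrt m$ is increasing, and $p\,\eta(m)=\varepsilon(N^2)N^{2\gamma}m^{-\gamma}+\varepsilon_0$. We may thus replace $m_k$ by $16\mu(y)$ under the integral. Lemma 2(c), with $g=\gamma$ and with $g=0$, bounds (16) by $C\Lambda(\varepsilon(N^2)+\varepsilon_0)/p$. Therefore $\mathcal V(s)\lesssim r$.

**The well-specified case.** Here $\varepsilon_0=0$ and $e^{\beta_{(1)}-\beta_{(N)}}\ge p$. Let $K$ be a power of two, and consider the ranks $k\le N/2$ with $K\le k<2K$. If $S(x)\in[\tilde s_{(k)},\tilde s_{(k+1)}]$, then (2) gives

$$d(x)\gtrsim Ke^{\beta_{(1)}-x}+Ne^{x-\beta_{(N)}}.$$

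Now $dy/D^2=dx/d(x)$, and $\int_{\mathbb R}(ae^{-x}+be^x)^{-1}dx=\pi/(2\sqrt{ab})$. So the integrals in (16) for these ranks sum to $O((pKN)^{-1/2})$. These ranks therefore contribute $O(\eta(KN))=O(K^{-\gamma}\eta)$. Summing over $K$, and treating $k>N/2$ symmetrically, gives $\mathcal V(s)\lesssim\eta=\varepsilon(N)/p$. ∎

### 7.6 Proof of Theorem 4

We have $\log(G/\delta)\lesssim\lambda$. By Theorem 3 and a union bound, with probability at least $1-\delta$ the error is $O(r)$ at every midpoint. We show that each $p_{ij}$ varies by $O(\varepsilon(N^2))$ within a cell. Theorem 2 then bounds the variation of $\beta^*$ by $C\Lambda\varepsilon(N^2)/p\le Cr$, which finishes the proof.

Recall that $1/n\le h_*(N^2)\le1$. If $\alpha\le1$, the variation is at most $Ln^{-\alpha}\le\varepsilon(N^2)$.

If $\alpha>1$, the Taylor polynomials of $p_{ij}$ are bounded by $1+L$ on $[0,1]$. Markov's inequality for polynomials gives $\|p_{ij}'\|_\infty\lesssim1+L$. By (9), $L\le n^q$ and $\varepsilon(N^2)^2\ge p/n\ge\varepsilon(N^2)/n$. So the variation is $O(n^{-2})=O(\varepsilon(N^2))$. ∎

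### 7.7 Proof of Theorem 5

In design (R), let every pair play at the times $t+(2k+1)/(4T)$, $k\in\mathbb Z$, that lie in $[0,1]$. This schedule satisfies (R). In either design, the expected number of games of a given pair in $(t-h,t+h)$ is at most $8Th$.

Fix a smooth function $\psi:\mathbb R\to[0,1]$ that vanishes outside $(-1,1)$ and has $\psi(0)=1$. For $h>0$ with $Lh^\alpha\le p$, put

$$\theta_0(x)=p,\qquad\theta_1(x)=p+\epsilon\,\psi\Big(\frac{x-t}h\Big),\qquad\epsilon=c_0Lh^\alpha.$$

For a small $c_0\le1/8$ depending only on $\alpha$, the functions $\theta_0,\theta_1,1-\theta_0,1-\theta_1$ all satisfy Assumption 1.

Suppose that two models use $\theta_0$ and $\theta_1$ respectively on at most $m$ pairs, and agree on the other pairs. Each affected game contributes at most $2\epsilon^2/p$ to the Kullback-Leibler divergence. For $h\le h_*(m)$, with $h_*$ as in Section 7.5,

$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le16mTh\epsilon^2/p\le16c_0^2\lambda\le\lambda/4.$$

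By the Bretagnolle-Huber inequality (Tsybakov, 2009, Lemma 2.6), the two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}\ge\frac12\delta^{1/4}>2\delta$. So, under one of the two models, any estimator errs by at least half the distance between the two targets with probability greater than $\delta$. We use three pairs of models.

1. **One weak team.** Take $p_{1j}=\theta_0$ or $\theta_1$ for $j>1$, and let all other games be fair. Both models are Bradley-Terry, with $\beta_j-\beta_1=\log((1-\theta)/\theta)$. The targets differ by at least $\frac12\log(1+\epsilon/p)\gtrsim\epsilon/p$. Choosing $h=\min\{h_*(N),(p/L)^{1/\alpha}\}$ gives the bound $c\min(\varepsilon(N)/p,1)$.

2. **The ladder.** Take $p_{ij}=\theta_0$ or $\theta_1$ for all $i<j$, with $h=\min\{h_*(N^2),(p/L)^{1/\alpha}\}$. By (7), we get the bound $c\Lambda\min(\varepsilon(N^2)/p,1)$.

3. **The ladder between games.** In design (R), use the same ladders with $h=\min\{1/(4T),(p/L)^{1/\alpha}\}$. No game is affected, so the divergence is zero. By (7), we get the bound $c\Lambda\min(\varepsilon_0/p,1)$.

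The largest of these bounds is at least a constant times $r$ when $\eta\le1$, and at least a constant when $\eta>1$. ∎
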